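# A short self-contained proof of the Bennett inequality for bounded sparse chaoses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dai, He, Wang and Zhu proved a moment inequality with a Bennett-type logarithmic gain for decoupled chaoses in bounded sparse variables. We give a short proof of their theorem at full strength. The logarithm comes from rescaling the inputs and using $L^m\le m!\,e^L$. The underlying Bernstein-type bound, including its Gaussian case, is proved from the multinomial formula, Tonelli's theorem and Hölder's inequality. No concentration inequality or chaos estimate is assumed.

## 1. The theorem

Fix $d\ge1$ and a nonzero real tensor $A=(a_{\mathbf i})$, where $\mathbf i=(i_1,\dots,i_d)\in[n_1]\times\dots\times[n_d]$. For $U\subseteq[d]$ write $\mathbf i_U=(i_s)_{s\in U}$. An array $T=(t_{\mathbf i_U})$ has Euclidean norm $\|T\|_2$ and defines the multilinear form
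$$T(y)=\sum_{\mathbf i_U}t_{\mathbf i_U}\prod_{s\in U}y^{(s)}_{i_s}.$$
Let $\Pi(U)$ be the set of partitions of $U$. For $\mathcal J=\{J_1,\dots,J_k\}\in\Pi(U)$ and $r\ge2$, put
$$\|T\|_{\mathcal J}=\sup_{\|x^1\|_2,\dots,\|x^k\|_2\le1}\Big|\sum_{\mathbf i_U}t_{\mathbf i_U}\prod_{j=1}^kx^j_{\mathbf i_{J_j}}\Big|,
\qquad
\Gamma_r(T)=\max_{\mathcal J\in\Pi(U)}r^{|\mathcal J|/2}\|T\|_{\mathcal J}.$$
If $U=\varnothing$, then $T$ is a scalar and both quantities equal $|T|$. By Cauchy–Schwarz, $\|T\|_{\mathcal J}\le\|T\|_2$, with equality for the one-block partition. Hence
$$\|T\|_2\le\Gamma_r(T)\le r^{|U|/2}\|T\|_2.\tag{1}$$

Given positive weights $q=(q_i^{(s)})$, write $q_{\mathbf i_U}=\prod_{s\in U}q^{(s)}_{i_s}$. Fixing the indices $\mathbf i_I$ gives the weighted slice
$$A^q[\mathbf i_I]=\big(a_{\mathbf i}\sqrt{q_{\mathbf i_{I^c}}}\,\big)_{\mathbf i_{I^c}}.$$
For $0\le k\le d$, the moment scale with $k$ free indices is
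$$B_k^q(r)=\max_{|I|=d-k}\ \max_{\mathbf i_I}\ r^{|I|}\,\Gamma_r\big(A^q[\mathbf i_I]\big).$$
In particular $B_0^q(r)=r^d\|A\|_\infty$. For $q=p$ these are exactly the quantities $B_k(A;r)$ of [3]. Finally, let $\ell(x)=1+\log x$. The symbol $C_d$ denotes constants depending only on $d$.

**Theorem 1** (Dai–He–Wang–Zhu [3, Theorem 1.1]). *Let $X_i^{(s)}$, $s\in[d]$, $i\in[n_s]$, be independent and centered, with $|X_i^{(s)}|\le1$ and $\mathbb E(X_i^{(s)})^2\le p_i^{(s)}\in(0,1]$. For real $r\ge2$ put $B_k=B_k^p(r)$ and*
$$\lambda=1\vee\min_{1\le k\le d}(B_0/B_k)^{2/k}.$$
*Then*
$$\|A(X)\|_{L_r}\le C_d\Big(\max_{1\le k\le d}B_k+\frac{r^d\|A\|_\infty}{\ell(\lambda)^d}\Big).$$

### Previous work

The only earlier proof of Theorem 1 that I know is the one in [3]. It has three layers.

1. The inputs are symmetrized and replaced, one coordinate at a time, by sums of $N$ sparse exponential variables. This produces a replicated tensor, whose partition norms are then computed [3, Lemmas 3.2 and 3.4].
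2. The replicated chaos is bounded by a theorem of Dai and Wang [4]. That theorem uses symmetrization and contraction to reduce to the theorem of Kolesko and Latała [7] on log-convex tails, which builds on the linear estimates of [6].
3. The theorem of [7] rests on Latała's bound for Gaussian chaoses [8], originally proved by chaining.

Aden-Ali [2] greatly shortened the third layer by combining a Gaussian shift, the PAC-Bayesian lemma and Gaussian concentration. C. Wang [10, Lemma 6.2] adapted the shift directly to moments, using moment generating functions. Meller [9] used the shift to treat inputs with regular moment growth. His constants depend on the moment-doubling constant of the inputs, which is unbounded for sparse variables.

### What is new

The contribution is the proof. It goes through the following Bernstein-type bound.

**Theorem 2.** *Let $r\ge4$ be an even integer and let $q_i^{(s)}$ be arbitrary positive numbers. Let $Y_i^{(s)}$ be independent and centered, with*
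$$\mathbb E|Y_i^{(s)}|^m\le m!\,q_i^{(s)}\qquad(m=2,\dots,r).\tag{2}$$
*Then $\|A(Y)\|_{L_r}\le C_d\max_{0\le k\le d}B_k^q(r)$.*

Bounds of this shape appear in [1, 4, 5, 7]. The point of this formulation is that it assumes only moment bounds and allows weights larger than one. The three layers then change as follows.

- **The first layer disappears.** Theorem 1 is Theorem 2 applied to a scalar multiple of $X$, with the same tensor (Section 2).
- **The second layer becomes one multinomial estimate and Tonelli's theorem** (Sections 3 and 5). It needs no symmetry, contraction principle or assumption on the shape of the tails.
- **The third layer is reduced to Hölder's inequality** (Section 4). Normalizing the coefficient vector before the Gaussian shift removes the need for entropy, exponential-moment optimization and Gaussian concentration.

Several ideas are borrowed, although no result is used without proof. Iterating a Rosenthal-type inequality over the modes goes back at least to [5]. The reduction to Gaussian slices, and the passage from sums over slices to maxima, follow the scheme of [7]. The induction in Proposition 5 is Latała's [8]. The use of a Gaussian shift there, with its second-moment expansion, is Aden-Ali's [2].

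## 2. Theorem 2 implies Theorem 1

Let $N\ge1$ be real, and put $L=\ell(N)$ and $Y=LX$. For every integer $m\ge2$,
$$\mathbb E|Y_i^{(s)}|^m\le L^mp_i^{(s)}\le m!\,e^Lp_i^{(s)}=m!\,eNp_i^{(s)}.$$
So (2) holds with $q=eNp$.

Let $\bar r$ be the least even integer with $\bar r\ge\max\{r,4\}$. Since $\bar r\le2r$, the definition of the moment scales gives $B_k^q(\bar r)\le2^d(eN)^{k/2}B_k$. Also $A(Y)=L^dA(X)$. Theorem 2 at order $\bar r$ therefore yields
$$\|A(X)\|_{L_r}\le\|A(X)\|_{L_{\bar r}}\le\frac{C_d}{\ell(N)^d}\,\max_{0\le k\le d}N^{k/2}B_k.\tag{3}$$

Take $N=\lambda$. If $\lambda>1$, then $\lambda^{k/2}B_k\le B_0$ for every $k$, so the right side of (3) equals $C_dB_0/\ell(\lambda)^d$. If $\lambda=1$, then $\ell(\lambda)=1$ and the right side is at most $C_d(\max_{k\ge1}B_k+B_0)$. Theorem 1 follows in both cases. ∎

It remains to prove Theorem 2. In Sections 3–5, $r\ge4$ is an even integer. A standard Gaussian variable has $r$-th moment $(r-1)!!$, and
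$$\Big(\frac r{2e}\Big)^{r/2}\le(r/2)!\le(r-1)!!\le r^{r/2}.\tag{4}$$

## 3. Linear forms

The first lemma is a Rosenthal-type inequality. It compares the law of the input vector with a Gaussian measure plus point masses on the coordinate axes.

**Lemma 3.** *Let $Y=(Y_1,\dots,Y_n)$ have independent centered coordinates with $\mathbb E|Y_i|^m\le m!\,q_i$ for $m=2,\dots,r$, where $q_i>0$. Define the finite measure*
$$\mu=\mathcal N\big(0,\operatorname{diag}(q_1,\dots,q_n)\big)+\sum_{i=1}^nq_i\,\delta_{r\mathbf e_i},$$
*where $\mathbf e_1,\dots,\mathbf e_n$ is the standard basis. Then for all $a\in\mathbb R^n$,*
$$\mathbb E\langle a,Y\rangle^r\le41^r\int\langle a,y\rangle^r\,d\mu(y).$$

*Proof.* Assume $a\ne0$, and scale $a$ so that
$$\int\langle a,y\rangle^r\,d\mu(y)=(r-1)!!\Big(\sum_iq_ia_i^2\Big)^{r/2}+r^r\sum_iq_ia_i^r=r^r.$$
Then $\sum_iq_ia_i^r\le1$, and $\sum_iq_ia_i^2\le2er$ by (4). For $2\le m\le r$ we have $|a_i|^m\le a_i^2+a_i^r$, so
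$$\sum_iq_i|a_i|^m\le2er+1\le6r.$$
Expand by the multinomial formula. Terms with some $m_i=1$ vanish by centering, so
$$\frac{\mathbb E\langle a,Y\rangle^r}{2^r\,r!}
=\sum_{m_1+\dots+m_n=r}\ \prod_i\frac{a_i^{m_i}\,\mathbb EY_i^{m_i}}{2^{m_i}\,m_i!}
\le\prod_i\Big(1+\sum_{m=2}^r\frac{q_i|a_i|^m}{2^m}\Big)
\le\exp\Big(\sum_{m=2}^r\frac{6r}{2^m}\Big)\le e^{3r}.$$
Thus $\mathbb E\langle a,Y\rangle^r\le(2e^3)^r\,r!\le41^rr^r$. ∎

## 4. Gaussian chaoses

In the next lemma the function $W$ does not depend on $x$. This is what will control the supremum in a partition norm.

**Lemma 4.** *Let $F:\mathbb R^D\to\mathbb R^n$ be a polynomial map, and let $h\in\mathbb R^D$ and $g\in\mathbb R^n$ be independent standard Gaussian vectors. There is a function $W:\mathbb R^n\to[0,\infty)$ with $\|W(g)\|_{L_r}\le\sqrt r$ such that, for all $v\in\mathbb R^n$ and $x\in\mathbb R^D$,*
$$|\langle v,\mathbb EF(x+h)\rangle|\le W(v)\,e^{\|x\|_2^2/r}\,\big(\mathbb E\|F(x+h)\|_2^2\big)^{1/2}.$$

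*Proof.* Write $F(y)=\|F(y)\|_2\,u(y)$, where $u(y)$ is a unit vector, taken to be $\mathbf e_1$ if $F(y)=0$. Set
$$W(v)=\big(\mathbb E\langle v,u(h)\rangle^r\big)^{1/r}.$$
Given $h$, the variable $\langle g,u(h)\rangle$ is standard Gaussian. Hence $\mathbb EW(g)^r=(r-1)!!\le r^{r/2}$.

By Cauchy–Schwarz,
$$\langle v,\mathbb EF(x+h)\rangle^2\le\mathbb E\|F(x+h)\|_2^2\cdot\mathbb E\langle v,u(x+h)\rangle^2.$$
The law of $x+h$ has density $\rho(y)=\exp(\langle x,y\rangle-\|x\|_2^2/2)$ with respect to the law of $h$. For $\theta\ge1$ we have $\|\rho(h)\|_{L_\theta}=\exp((\theta-1)\|x\|_2^2/2)$. Hölder's inequality with exponents $r/2$ and $\theta=r/(r-2)$ gives
$$\mathbb E\langle v,u(x+h)\rangle^2=\mathbb E\big[\langle v,u(h)\rangle^2\rho(h)\big]\le W(v)^2\,e^{\|x\|_2^2/(r-2)}.$$
Since $r-2\ge r/2$, the lemma follows. ∎

**Proposition 5** (Latała's upper bound [8]). *There are constants $1=K_0\le K_1\le\cdots$, independent of $r$ and of the dimensions, such that for every array $T$ of order $m$ and independent standard Gaussian vectors $g^{(1)},\dots,g^{(m)}$,*
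$$\|T(g^{(1)},\dots,g^{(m)})\|_{L_r}\le K_m\,\Gamma_r(T).$$

*Proof.* The case $m=0$ is trivial, and $m=1$ holds with $K_1=1$ by (4). Let $m\ge2$. Write $g=g^{(m)}$, and let $T_g=(\sum_{i_m}t_{\mathbf i}g_{i_m})$ be the array of order $m-1$ obtained by contracting the last index with $g$. The induction hypothesis, applied conditionally on $g$, gives
$$\mathbb E\,T(g^{(1)},\dots,g^{(m)})^r\le K_{m-1}^r\sum_{\mathcal J\in\Pi([m-1])}\mathbb E\big(r^{|\mathcal J|/2}\|T_g\|_{\mathcal J}\big)^r.\tag{5}$$

Fix $\mathcal J=\{J_1,\dots,J_k\}\in\Pi([m-1])$. For $x=(x^1,\dots,x^k)$, where $x^j$ is an array indexed by $\mathbf i_{J_j}$, define the vector $F(x)$ by
$$F(x)_{i_m}=\sum_{i_1,\dots,i_{m-1}}t_{\mathbf i}\prod_{j=1}^kx^j_{\mathbf i_{J_j}}.$$
Then
$$r^{k/2}\|T_g\|_{\mathcal J}=\sup\big\{|\langle g,F(x)\rangle|:\ \|x^j\|_2\le\sqrt r\text{ for all }j\big\}.$$

Fix such an $x$, and let $h=(h^1,\dots,h^k)$ be standard Gaussian. By multilinearity, $F(x+h)$ is a sum of $2^k$ terms indexed by $S\subseteq[k]$. The term indexed by $S$ has argument $x^j$ for $j\in S$ and $h^j$ for $j\notin S$. Every term with $S\ne[k]$ has mean zero. Distinct terms are orthogonal in $L_2$, because some $h^j$ occurs in exactly one of the two. Since the $h^j$ are independent with identity covariance,
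$$\mathbb EF(x+h)=F(x),\qquad\mathbb E\|F(x+h)\|_2^2=\sum_{S\subseteq[k]}\|T_{x,S}\|_2^2,$$
where $T_{x,S}$ is $T$ contracted with the arrays $x^j$, $j\in S$.

The free modes of $T_{x,S}$ form the set $R_S=[m]\setminus\bigcup_{j\in S}J_j$, which contains $m$. So $\mathcal J_S=\{J_j:j\in S\}\cup\{R_S\}$ is a partition of $[m]$ into $|S|+1$ blocks. Testing $T_{x,S}$ against arrays of Euclidean norm one gives
$$\|T_{x,S}\|_2\le r^{|S|/2}\|T\|_{\mathcal J_S}\le\Gamma_r(T)/\sqrt r.$$

Now apply Lemma 4, use $\|x\|_2^2\le kr$, and take the supremum over $x$:
$$r^{k/2}\|T_g\|_{\mathcal J}\le e^k\,2^{k/2}\,\Gamma_r(T)\,\frac{W(g)}{\sqrt r}.$$
The right side has $L_r$ norm at most $4^{m-1}\Gamma_r(T)$. By (5), we may take $K_m=4^{m-1}|\Pi([m-1])|\,K_{m-1}$. ∎

## 5. Proof of Theorem 2

Put
$$b(\mathbf i_I)=r^{|I|}\,\Gamma_r\big(A^q[\mathbf i_I]\big),\qquad M=\max_{I,\,\mathbf i_I}b(\mathbf i_I)=\max_{0\le k\le d}B_k^q(r).$$
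Let $\mu_s$ be the measure of Lemma 3 for the weights $q^{(s)}$. The form $A(y)$ is linear in each $y^{(s)}$, and $A(y)^r\ge0$. By Lemma 3 and Tonelli's theorem, we may replace the law of $Y^{(s)}$ by $41^r\mu_s$, for $s=1,\dots,d$ in turn:
$$\mathbb EA(Y)^r\le41^{dr}\int A(y)^r\,d(\mu_1\otimes\dots\otimes\mu_d)(y).$$

Expand the product measure according to the set $I$ of modes in which a point mass is chosen. Choosing the points $y^{(s)}=r\mathbf e_{i_s}$, $s\in I$, contributes the weight $q_{\mathbf i_I}$. The remaining modes are Gaussian, so $A(y)$ becomes $r^{|I|}$ times a standard Gaussian chaos with coefficient array $A^q[\mathbf i_I]$. Proposition 5 therefore gives
$$\mathbb EA(Y)^r\le(41^dK_d)^r\sum_{I\subseteq[d]}\sum_{\mathbf i_I}q_{\mathbf i_I}\,b(\mathbf i_I)^r.\tag{6}$$

We have $b(\mathbf i_I)\le M$ by definition, and $b(\mathbf i_I)\le r^d\|A^q[\mathbf i_I]\|_2$ by (1). Use the first bound on $r-2$ factors and the second on two factors. For each $I$ this gives
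$$\sum_{\mathbf i_I}q_{\mathbf i_I}\,b(\mathbf i_I)^r
\le r^{2d}M^{r-2}\sum_{\mathbf i_I}q_{\mathbf i_I}\|A^q[\mathbf i_I]\|_2^2
=r^{2d}M^{r-2}\sum_{\mathbf i}q_{\mathbf i}\,a_{\mathbf i}^2
\le r^{2d}M^r.$$
The last step is the left inequality in (1), applied to the slice with no fixed indices.

There are $2^d$ sets $I$, and $2r^2\le3^r$. So (6) yields
$$\|A(Y)\|_{L_r}\le123^dK_d\,M.$$
This proves Theorem 2, and with it Theorem 1. ∎

## 6. Remarks

**The full replication estimate.** Inequality (3) holds for every real $N\ge1$. It is the moment bound of [3, Proposition 3.1], on which the tail bounds and the Khatri–Rao embedding guarantees of that paper are based.

**Unbounded inputs.** Let $0\le\beta\le1$, and suppose that the independent centered inputs satisfy
$$\mathbb E|X_i^{(s)}|^m\le2p_i^{(s)}(m!)^{1-\beta}\qquad(m\ge2).$$
This covers Bernoulli selectors times independent centered amplitudes of $\psi_\alpha$ norm at most one, with $\beta=1-1/\alpha$. Since $\ell(N)^{\beta m}\le(m!\,eN)^\beta$, the variables $Y=\ell(N)^\beta X$ satisfy (2) with $q=2eNp$. Section 2 then gives (3) and Theorem 1 with $\ell^{d\beta}$ in place of $\ell^d$. For $\beta>0$ this is the decoupled statement of [3, Proposition A.2]. For $\beta=0$ and $N=1$ it is the case of the Dai–Wang theorem that [3] quotes as its Lemma 3.3.

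## References

[1] R. Adamczak, *Moment inequalities for U-statistics*, Ann. Probab. 34 (2006), 2288–2314.

[2] I. Aden-Ali, *On the injective norm of sums of random tensors and the moments of Gaussian chaoses*, arXiv:2503.10580 (2025).

[3] G. Dai, Y. He, K. Wang and Y. Zhu, *Concentration of bounded sparse chaoses and sparse Khatri–Rao embeddings*, arXiv:2609.28875 (2026).

[4] G. Dai and K. Wang, *Sparsity-adaptive concentration inequalities for random polynomials*, arXiv:2606.24090 (2026).

[5] E. Giné, R. Latała and J. Zinn, *Exponential and moment inequalities for U-statistics*, in High Dimensional Probability II, Birkhäuser, 2000, 13–38.

[6] P. Hitczenko, S. J. Montgomery-Smith and K. Oleszkiewicz, *Moment inequalities for sums of certain independent symmetric random variables*, Studia Math. 123 (1997), 15–42.

[7] K. Kolesko and R. Latała, *Moment estimates for chaoses generated by symmetric random variables with logarithmically convex tails*, Statist. Probab. Lett. 107 (2015), 210–214.

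[8] R. Latała, *Estimates of moments and tails of Gaussian chaoses*, Ann. Probab. 34 (2006), 2315–2331.

[9] R. Meller, *Moment estimates for chaoses with regular moment growth*, arXiv:2610.05829 (2026).

[10] C. Wang, *Tight bounds on the randomized communication complexity of Vector-in-Subspace*, arXiv:2610.30052 (2026).
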